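# The Minimax Trade-off Between Dynamic Regret and Cumulative Constraint Violation in Distributed Online Constrained Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much constraint violation a network of agents must accept in return for a prescribed dynamic regret guarantee when the convex loss and constraint functions vary adversarially. The guarantee asks for regret of order $R_s$ against every feasible benchmark of path-length at most $s$, simultaneously for $s=1,\dots,S$. Its price is governed by $M_1=\sum_s\ell_s$ and $M_2=\sum_s\ell_s^2$, where $\ell_s=1+\lfloor\log_2(T/R_s)\rfloor$ and $T$ is the time horizon. Suppose that information crosses the network in $\Delta$ rounds and that some feasible sequence has path-length at most $Q$. We show that the minimax cumulative constraint violation is $\Theta(\sqrt{T\Delta(M_1+Q)})$ in high dimension and $\Theta(\Delta(M_2+Q))$ in every fixed dimension. In intermediate dimensions, our bounds differ by at most a factor $\mathcal O(\sqrt{\log T})$. In particular, the known $\mathcal O(T^{1-\kappa/2})$ violation bound for dynamic regret is optimal among dimension-free bounds, while the optimal order in fixed dimension is $T^{1-\kappa}$. Optimal regret for a known path-length $S$ costs violation $\Theta(S\log^2(T/S))$ in fixed dimension, and optimal regret for all path-lengths at once forces linear violation.

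*Index Terms*—Cumulative constraint violation, distributed optimization, dynamic regret, minimax lower bounds, time-varying constraints.

## I. INTRODUCTION

In online convex optimization, each decision is made before the corresponding loss is known. Dynamic regret compares the accumulated loss with that of a moving benchmark. For a benchmark of path-length $P$, gradient descent gives regret $\mathcal O(\sqrt T(1+P))$ [2]. The optimal rate $\mathcal O(\sqrt{T(1+P)})$ can be reached for all $P$ simultaneously [3]. When inequality constraints may be violated [4], a second metric is needed. Cumulative constraint violation [5] adds up the positive parts of the constraint values, so that slack in one round cannot offset violation in another.

Yi et al. [1], following [6], studied a network in which each agent observes its own time-varying loss and constraint only after deciding. For any $\kappa\in(0,1)$, they obtained dynamic regret $\mathcal O(T^{1-\kappa}+T^\kappa(1+P))$ and cumulative constraint violation $\mathcal O(T^{1-\kappa/2})$. At $\kappa=1/2$, the latter is the $T^{3/4}$ rate that recurs throughout this literature.

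For *static* regret, this rate has since been improved. Sinha and Vaze [7] combined $\mathcal O(\sqrt T)$ regret with $\mathcal O(\sqrt T\log T)$ violation, and gave an $\Omega(\sqrt T)$ lower bound in high dimension. Dimension-dependent improvements appear in [8], [9], and a lower bound for one particular algorithm appears in [10]. These geometric arguments use the nested sets formed by intersecting all past constraints. A moving benchmark need not belong to those sets.

Less is known for *dynamic* regret. With time-invariant constraints, optimal dynamic regret is compatible with $\mathcal O(\sqrt T)$ violation [11]. With adversarial constraints, [12] gives bounds for a known path-length. Supantha and Sinha [13] remove the need for a common feasible point. Their algorithm with optimal regret has a violation bound that grows with the path-length of the per-round constrained minimizers, and their second algorithm gives up some regret to cope with rapidly varying environments. To our knowledge, no lower bound has shown whether the trade-off in [1], or a compromise of the kind in [13], is necessary.

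This paper characterizes the whole trade-off. The contributions are as follows.

- Theorems 1 and 2 give distributed algorithms for an arbitrary prescribed dependence of the regret on the path-length. They use first-order feedback and need neither Slater's condition nor a common feasible point.
- Theorem 3 gives a lower bound for every randomized algorithm on every connected undirected graph. It matches Theorem 1 up to an absolute constant in high dimension, and Theorem 2 up to a constant in every fixed dimension. The dependence on the network diameter is included.
- Corollaries 1–3 give the rates in Table I. In particular, the dimension-free trade-off of [1] is optimal for every $\kappa$. Thus the improvement in [7] cannot be extended to this dynamic regret guarantee, even for one agent.

**TABLE I.** Cumulative constraint violation on a fixed network when a common feasible point exists.

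| Order of the dynamic regret | Bound in [1] | This paper, high dimension | This paper, fixed dimension |
|---|---|---|---|
| $T^{1-\kappa}+T^\kappa(1+P)$ for all $P$ | $\mathcal O(T^{1-\kappa/2})$ | $\Theta(T^{1-\kappa/2})$ | $\Theta(T^{1-\kappa})$ |
| $\sqrt{TS}$ for $P\le S$, with $S$ known | $\mathcal O(T^{3/4}S^{1/4})$ | $\Theta(\sqrt{TS\log(T/S)})$ | $\Theta(S\log^2(T/S))$ |
| $\sqrt T(1+P)^a$ for all $P$, with $\frac12<a<1$ | Not given | $\Theta(T^{\frac12+\frac1{4a}})$ | $\Theta(T^{\frac1{2a}})$ |
| $\sqrt{T(1+P)}$ for all $P$ | Not given | $\Theta(T)$ | $\Theta(T)$ |

Section II formulates the problem. Section III presents the algorithms and their guarantees. Section IV gives the lower bound and the resulting minimax rates, and Section V concludes. The proofs are in the Appendix.

**Notations:** $\|\cdot\|$ is the Euclidean norm, $\mathbb B^d$ is the closed unit ball, and $\mathcal P_{\mathbb X}$ is the projection onto $\mathbb X$. We write $[n]=\{1,\dots,n\}$ and $[a]_+=\max\{a,0\}$. The $r$-th coordinate of $x$ is $x^{(r)}$, the $r$-th basis vector is $\mathbf e_r$, and $\partial f(x)$ is a subgradient. The symbols $c$ and $C$ denote positive absolute constants that may change between occurrences.

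## II. PROBLEM FORMULATION

There are $n$ agents and $T$ rounds. In round $t$, agent $i$ first selects $x_{i,t}\in\mathbb X$. It then observes its loss $f_{i,t}:\mathbb X\to\mathbb R$ and its constraint $g_{i,t}:\mathbb X\to\mathbb R$, and finally exchanges messages with its current neighbors. The global functions are
$$f_t=\frac1n\sum_{i=1}^n f_{i,t},\qquad g_t=\max_{i\in[n]}g_{i,t}.$$
A benchmark $y=(y_1,\dots,y_T)\in\mathbb X^T$ is *feasible* if $g_t(y_t)\le0$ for all $t$. Its path-length is $P(y)=\sum_{t<T}\|y_{t+1}-y_t\|$. The two metrics are
$$\operatorname{Net-Reg}(y)=\frac1n\sum_{i=1}^n\sum_{t=1}^Tf_t(x_{i,t})-\sum_{t=1}^Tf_t(y_t),\qquad \operatorname{Net-CCV}=\frac1n\sum_{i=1}^n\sum_{t=1}^T[g_t(x_{i,t})]_+ .$$

**Assumption 1.** The set $\mathbb X\subseteq\mathbb B^d$ is closed and convex. All $f_{i,t}$ and $g_{i,t}$ are convex, with subgradients of norm at most one at every point of $\mathbb X$. A feasible benchmark exists.

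Let $Q$ be the smallest path-length of a feasible benchmark. Then $Q=0$ means that a common feasible point exists. The agents do not know $Q$.

**Assumption 2.** The communication graph may be directed and time-varying. There is a known integer $\Delta\ge1$ such that a message forwarded by all its holders during any $\Delta$ consecutive rounds reaches every agent. To avoid rounding, $N=T/\Delta$ is an integer.

On a fixed connected undirected graph, $\Delta$ can be the diameter, with $\Delta=1$ for a single agent. Under the $B$-strong connectivity assumption of [1], one can take $\Delta=nB$.

A *regret profile* is a finite nondecreasing sequence $R=(R_1,\dots,R_S)$ with
$$2\sqrt{T\Delta s}\le R_s\le T,\qquad s\in[S].\tag{1}$$
For $K>0$, an algorithm *meets* $KR$ if, on every instance,
$$\mathbf E[\operatorname{Net-Reg}(y)]\le KR_s\quad\text{for all }s\in[S]\text{ and all feasible }y\text{ with }P(y)\le s.$$
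The complexity of a profile is measured by
$$\ell_s=1+\Big\lfloor\log_2\frac T{R_s}\Big\rfloor,\qquad M_1=\sum_{s=1}^S\ell_s,\qquad M_2=\sum_{s=1}^S\ell_s^2.$$

We also describe a profile by its *levels* $j=0,\dots,J$, where $J=\ell_1-1$. Let $S_j$ be the largest $s$ with $R_s\le2^{-j}T$. Then $S_0\ge\dots\ge S_J\ge1$, and $\ell_s$ is the number of levels with $s\le S_j$. Together with (1), this gives
$$M_1=\sum_{j=0}^JS_j,\qquad M_2=\sum_{j=0}^J(2j+1)S_j,\qquad S_j\le4^{-j-1}N,\qquad 2^{J+1}\le\sqrt N.\tag{2}$$

**Remark 1.** Regret never exceeds $2T$, so the upper limit in (1) only removes vacuous requirements. For $\Delta=1$, the lower limit has the order of the minimax regret without constraints [3]. Vector-valued local constraints are covered by taking the maximum of their components. With $m$ components in total, the Euclidean violation metric of [1] lies between $\operatorname{Net-CCV}$ and $\sqrt m\operatorname{Net-CCV}$.

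## III. DISTRIBUTED ONLINE ALGORITHMS

### A. Algorithm Description

The network is reduced to a *linear game* with at most $N$ steps. At step $k$, a player selects $\bar x_k\in\mathbb X$. It then receives a vector $a_k\in\mathbb B^d$ and an affine function $c_k$ with gradient $v_k\in\mathbb B^d$, such that
$$H_k=\{x\in\mathbb X:c_k(x)\le0\}\ne\emptyset.$$
Algorithm 1 performs the reduction, and Algorithm 2 is the player.

> **Algorithm 1: Distributed Online Algorithm**
>
> Divide the rounds into $N$ blocks of length $\Delta$. Every agent keeps two copies of Algorithm 2, one for odd blocks and one for even blocks. For each block $k$:
>
> 1. During block $k$, every agent plays the point $\bar x_k$ proposed by the corresponding copy.
> 2. Agent $i$ records the average of $\partial f_{i,t}(\bar x_k)$ over the block. It also records $g_{i,t}(\bar x_k)$ and $\partial g_{i,t}(\bar x_k)$ for a round of the block in which $g_{i,t}(\bar x_k)$ is largest.
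> 3. During block $k+1$, these $n$ records are forwarded to all agents.
> 4. Every agent computes the mean $a_k$ of the recorded loss subgradients. It finds the agent and round $(i_k,t_k)$ with the largest recorded constraint value, breaking ties by index, and sets
> $$c_k(x)=g_{i_k,t_k}(\bar x_k)+\langle\partial g_{i_k,t_k}(\bar x_k),x-\bar x_k\rangle.$$
> The copy receives $(a_k,c_k)$ and produces $\bar x_{k+2}$.

The player runs one *learner* for each level $j$, with parameter
$$\lambda_j=\frac{2^{-j}N}{S_j}.$$
At step $k$, learner $j$ proposes $x_k^j\in\mathbb X$. Its violation is $\delta_k^j=[c_k(x_k^j)]_+\le2$, and it pays a *charge* $e_k^j\in[0,1]$ defined below. A learner that has paid a large total charge will be shown to have negative regret. This surplus allows the player to discard it.

> **Algorithm 2: Player for the Linear Game**
>
> Set $J_1=J$. At step $k$, the learners $0,\dots,J_k$ are active.
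>
> 1. For $j=0,\dots,J$, expert $j$ proposes $\hat x_k^j=x_k^{\min\{j,J_k\}}$.
> 2. Play $\bar x_k=\sum_j\pi_{k,j}\hat x_k^j$, where $\pi_k$ is the probability vector with
> $$\pi_{k,j}\propto2^j\exp\Big(-N^{-1/2}\sum_{k'<k}\langle a_{k'},\hat x_{k'}^j\rangle\Big).$$
> 3. Pass $(a_k,c_k)$ to all active learners.
> 4. If $\sum_{k'\le k}e_{k'}^j\ge145S_j$ for some active $j\ge1$, take the smallest such $j$ and set $J_{k+1}=j-1$. Otherwise, set $J_{k+1}=J_k$.

We use two kinds of learners.

*Gradient learner.* Starting from a fixed point of $\mathbb X$, set
$$x_{k+1}^j=\mathcal P_{\mathbb X}\big(x_k^j-\delta_k^jv_k-a_k/\lambda_j\big),\qquad e_k^j=(\delta_k^j)^2/4.\tag{3}$$

*Work function learner.* Let
$$\rho_j=2(d+j+1),\qquad\omega_j=\min\Big\{1,\sqrt{2\ln(\rho_jN)/d}\Big\}.$$
Let $\mu_j$ be the probability density on $\mathbb B^d$ proportional to $e^{-\rho_j\|z\|}-e^{-\rho_j}$. Starting from $W_1^j=0$, set
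$$\begin{aligned}
\xi_k^j(z)&=\operatorname*{arg\,min}_{x\in\mathbb X}\Big\{W_k^j(x)+\lambda_j\big(\tfrac12\|x\|^2-\langle z,x\rangle\big)\Big\},\qquad x_k^j=\int\xi_k^j(z)\mu_j(z)\,dz,\\
W_{k+1}^j(x)&=\min_{w\in H_k}\big\{W_k^j(w)+\langle a_k,w\rangle+2\lambda_j\|x-w\|\big\},\qquad e_k^j=\frac{\delta_k^j}{2\rho_j\omega_j}.
\end{aligned}\tag{4}$$

**Remark 2.** Several ingredients are borrowed. Blocking is used for decentralized learning in [14], and interleaving copies to handle delay goes back to [15]. Aggregating step sizes follows [3]. The update (3) is a Polyak-type feasibility step as in [16], and squared violation was studied in [5]. The work function and the integration by parts behind (4) come from convex body chasing [17], [18]. Negative regret is also exploited, in different ways, in [7], [9]. The new elements are the rule for discarding learners and the inequality in Lemma 5, which controls regret and violation together.

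### B. Performance Analysis

**Theorem 1.** *Suppose Assumptions 1–2 hold, and let $R$ be a regret profile. Algorithm 1 with gradient learners meets $200R$. Every agent $i$ satisfies $\sum_t[g_t(x_{i,t})]_+^2\le C\Delta(M_1+Q)$, and*
$$\operatorname{Net-CCV}\le C\sqrt{T\Delta(M_1+Q)}.$$

*Proof.* See Appendix B. ∎

**Theorem 2.** *Under the same conditions, Algorithm 1 with work function learners meets $200R$, and*
$$\operatorname{Net-CCV}\le C\Delta\big(d_*(M_1+Q)+M_2\big),\qquad d_*=\min\big\{d,\sqrt{d\ln(dN)}\big\}.$$

*Proof.* See Appendix C. ∎

**Remark 3.** Both algorithms are deterministic, so the bounds hold against adaptive adversaries. Both use $T$ and $\Delta$, which the algorithm in [1] does not need, and they forward up to $n$ records of $\mathcal O(d)$ numbers per link and round. With gradient learners, each block requires $\mathcal O(\log T)$ vector operations and projections onto $\mathbb X$. The work function learner integrates solutions of convex programs, and we make no claim about its computational efficiency.

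## IV. LOWER BOUND AND MINIMAX RATES

The next result allows the agents to see their entire local functions, share randomness, and use unlimited computation and message length.

**Theorem 3.** *Fix any connected undirected graph, and let $\Delta=\max\{1,\text{diameter}\}$. Let $\mathbb X=\mathbb B^d$, let $R$ be a regret profile, and let $q\in\{0,\dots,N\}$. For every randomized algorithm that meets $R/256$, there is an instance fixed in advance, satisfying Assumption 1 and $Q\le q$, on which*
$$\mathbf E[\operatorname{Net-CCV}]\ge c\Delta\Big(\min\Big\{\sqrt d\,(M_1+q),\sqrt{N(M_1+q)}\Big\}+M_2\Big).\tag{5}$$

*Proof.* See Appendix D. ∎

**Remark 4.** Compare (5) with the upper bounds on the class $Q\le q$, allowing constant factors in the profile.

- If $d\ge N/(M_1+q)$, Theorem 1 matches (5) up to an absolute constant. The minimax violation is $\Theta(\sqrt{T\Delta(M_1+q)})$.
- If $d$ is fixed, Theorem 2 matches (5) up to a constant, since $M_1\le M_2$ and $q\le N$. The minimax violation is $\Theta(\Delta(M_2+q))$.
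- If $d<N/(M_1+q)$, Theorem 2 exceeds (5) by a factor at most $C\min\{\sqrt d,\sqrt{\ln N}\}$. We have not closed this gap when $d$ grows.

In the corollaries, the graph is fixed and $\mathbb X=\mathbb B^d$. Regret guarantees refer to all feasible benchmarks unless stated otherwise, and violation is the worst case over instances with $Q=0$. Their proofs are in Appendix E.

**Corollary 1.** *Fix $\kappa\in(0,1)$. Among algorithms with regret $\mathcal O(T^{1-\kappa}+T^\kappa(1+P(y)))$, the optimal violation is $\Theta(T^{1-\kappa/2})$ if $d\ge T^\kappa$, and $\Theta(T^{1-\kappa})$ if $d$ is fixed.*

**Corollary 2.** *Let $S\ge1$ be a known integer, at most a sufficiently small constant times $N$. Among algorithms with regret $\mathcal O(\sqrt{T\Delta S})$ whenever $P(y)\le S$, the optimal violation is $\Theta(\sqrt{T\Delta S\ln(N/S)})$ if $d\ge N/S$, and $\Theta(\Delta S\ln^2(N/S))$ if $d$ is fixed.*

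**Corollary 3.** *(a) Fix $a\in[\frac12,1]$. Among algorithms with regret $\mathcal O(\sqrt T(1+P(y))^a)$, the optimal violation is $\Theta(T^{\frac12+\frac1{4a}})$ if $d\ge T^{1-\frac1{2a}}$, and $\Theta(T^{\frac1{2a}})$ if $d$ is fixed.*

*(b) Let $1\le K\le\sqrt N/512$. In every dimension, an algorithm with regret at most $K\sqrt{T\Delta(1+P(y))}$ has worst-case violation at least $cT/K^2$.*

**Remark 5.** The constants in [1, Theorem 1] do not depend on the dimension. Corollary 1 therefore shows that its violation bound is optimal for its dynamic regret guarantee. Corollary 3(b) shows that the adaptivity achieved in [3], [11] is incompatible with sublinear violation under adversarial constraints. Thus a violation bound that accompanies optimal regret for all path-lengths, as in [13], must sometimes be linear even when $Q=0$. Likewise, a result pairing this regret with $\mathcal O(T^{3/4})$ violation, such as one reported in [19, Appendix A.1], must use a narrower benchmark class or further assumptions. Theorem 3 uses moving benchmarks and does not apply to algorithms that guarantee only static regret.

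## V. CONCLUSIONS

We characterized the cumulative constraint violation required by a dynamic regret guarantee in distributed online convex optimization with time-varying constraints. In high dimension it is determined by the sum of $\log(T/R_s)$ over path-lengths $s$. In fixed dimension it is determined by the sum of the squares of these logarithms. Open problems include removing the factor $\sqrt{\log T}$ in intermediate dimensions, attaining the fixed-dimensional rate at the cost of gradient descent, and finding the corresponding trade-off for bandit feedback.

## APPENDIX

### A. Useful Lemmas

**Lemma 1** (Standard facts).

*(a) [20] Exponential weights with prior $\pi$ and rate $\eta$, run for at most $N$ steps on losses in $[-1,1]$, has regret at most $\eta^{-1}\ln(1/\pi_j)+\eta N/2$ to expert $j$.*

*(b) [21] If $\theta$ is uniform on the unit sphere of $\mathbb R^d$, $\|v\|\le1$, and $0<\omega<1$, then $\Pr(\langle v,\theta\rangle>\omega)\le e^{-d\omega^2/2}$.*

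*(c) Let $F$ be continuous and $\lambda$-strongly convex on a nonempty compact convex set $H$, with minimizer $\xi$. Then $F(x)\ge F(\xi)+\frac\lambda2\|x-\xi\|^2$ on $H$. Moreover, $z\mapsto\min_{x\in H}\{F(x)-\lambda\langle z,x\rangle\}$ is continuously differentiable, and its gradient is $-\lambda$ times the minimizer.*

We will show that both kinds of learners have the following property. Let $I$ be any interval of steps during which learner $j$ is active. Let $u_k\in H_k$, $k\in I$, be any sequence, and let $P$ be its path-length on $I$. Then
$$\sum_{k\in I}\langle a_k,x_k^j-u_k\rangle+\lambda_j\sum_{k\in I}e_k^j\le24\lambda_j(S_j+P).\tag{6}$$
The definition of $\lambda_j$ and (2) give
$$\lambda_jS_j=2^{-j}N,\qquad N/\lambda_j=2^jS_j\le\lambda_jS_j/4.\tag{7}$$

**Lemma 2.** *Suppose the learners satisfy (6) and $0\le e_k^j\le1$. Then Algorithm 2 has the following properties.*

*(a) For every level $j$ and every sequence $u_k\in H_k$ of path-length at most $S_j$,*
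$$\sum_k\langle a_k,\bar x_k-u_k\rangle\le49\cdot2^{-j}N.$$

*(b) Suppose some sequence $u_k\in H_k$ has path-length at most $Q$. Then the total charge $E_j$ paid by learner $j$ while active satisfies $E_j\le146S_j$ for $j\ge1$, and $E_0\le26S_0+24Q$.*

*(c) At every step, $[c_k(\bar x_k)]_+\le\max_{j\le J_k}\delta_k^j$.*

*Proof.* (a) The prior weight of expert $l$ is at least $2^{l-J-1}$. By Lemma 1(a) and (2), the player's regret to this expert is at most
$$\sqrt N\big((J-l+1)\ln2+\tfrac12\big)\le2^{J-l+1}\sqrt N\le2^{-l}N.\tag{8}$$
If learner $j$ is never discarded, expert $j$ follows it throughout. By (6) and (7), this expert has regret at most $48\cdot2^{-j}N$ to $u$. Adding (8) proves the claim.

Otherwise, let $l\le j$ be the smallest level that is ever discarded, and let $\tau$ be the step at which this happens. The total charge of learner $l$ reaches $145S_l$ at step $\tau$. Expert $l$ follows learner $l$ through step $\tau$, and learner $l-1$ afterwards. The path-length of $u$ is at most $S_j\le S_l\le S_{l-1}$. Applying (6) to the two intervals bounds the regret of expert $l$ by
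$$(48-145)\,2^{-l}N+48\cdot2^{-(l-1)}N=-2^{-l}N.$$
By (8), the player's regret is nonpositive in this case.

(b) A learner $j\ge1$ is discarded as soon as its total charge reaches $145S_j$, and each charge is at most one. For $j=0$, use $\langle a_k,x_k^0-u_k\rangle\ge-2$ in (6). This gives $\lambda_0E_0\le2N+24\lambda_0(S_0+Q)$, and $N=\lambda_0S_0$.

(c) The point $\bar x_k$ is a convex combination of the points of the active learners, and $[c_k]_+$ is convex. ∎

**Lemma 3.** *If the learners satisfy the hypotheses of Lemma 2, then Algorithm 1 meets $200R$. Lemma 2(b) applies to each of its two copies. For every round $t$ in block $k$ and every agent $i$, we have $[g_t(x_{i,t})]_+\le[c_k(\bar x_k)]_+$.*

*Proof.* By Assumption 2, all agents know the records of block $k$ before block $k+2$ begins. Their copies therefore remain identical. The last assertion follows from the choice of $(i_k,t_k)$.

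Let $y$ be feasible and put $u_k=y_{t_k}$. Convexity gives $c_k(u_k)\le g_{i_k,t_k}(y_{t_k})\le0$, so $u_k\in H_k$. The odd and even subsequences of $(u_k)$ each have path-length at most $P(y)$. Taking a shortest feasible $y$ shows that Lemma 2(b) applies.

Let $P_k$ be the path-length of $y$ within block $k$. Convexity and the Lipschitz property give
$$\sum_{t\in\text{block }k}\big(f_t(\bar x_k)-f_t(y_t)\big)\le\Delta\langle a_k,\bar x_k-u_k\rangle+\Delta P_k.$$
Suppose $P(y)\le s\le S$, and take $j=\ell_s-1$. Then $s\le S_j$ and $2^{-j}T<2R_s$. Also, $\Delta s\le R_s$ by (1) and $s\le N$. Applying Lemma 2(a) to both copies yields
$$\operatorname{Net-Reg}(y)\le98\cdot2^{-j}T+\Delta s\le200R_s.\qquad∎$$

### B. Proof of Theorem 1

**Lemma 4.** *The gradient learner satisfies (6), and $0\le e_k^j\le1$.*

*Proof.* Omit the index $j$. The bound on the charge follows from $\delta_k\le2$. Since $c_k(u_k)\le0$, we have $\delta_k\langle v_k,x_k-u_k\rangle\ge\delta_k^2$. Moreover,
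$$\|\delta_kv_k+a_k/\lambda\|^2\le\tfrac32\delta_k^2+3/\lambda^2.$$
Expanding the square in (3) and using nonexpansiveness of the projection gives
$$\langle a_k,x_k-u_k\rangle+\frac\lambda4\delta_k^2\le\frac\lambda2\big(\|x_k-u_k\|^2-\|x_{k+1}-u_k\|^2\big)+\frac3{2\lambda}.$$
Replacing $u_k$ by $u_{k+1}$ changes $\|x_{k+1}-u_k\|^2$ by at most $4\|u_{k+1}-u_k\|$. The sum of the right-hand sides over $I$ is therefore at most $2\lambda(1+P)+3N/(2\lambda)$. By (7), this is at most $3\lambda(S_j+P)$. ∎

Lemma 3 now gives the regret bound. For each copy, Lemma 2(b),(c) and (2) give
$$\sum_k[c_k(\bar x_k)]_+^2\le4\sum_jE_j\le C(M_1+Q).$$
By Lemma 3, $\sum_t[g_t(x_{i,t})]_+^2\le C\Delta(M_1+Q)$. The Cauchy–Schwarz inequality completes the proof. ∎

### C. Proof of Theorem 2

**Lemma 5.** *The work function learner satisfies (6), and $0\le e_k^j\le1$.*

*Proof.* Omit the index $j$, except on $S_j$. Since $\rho\ge4$ and $\rho/\sqrt d\ge4$, we have $\rho\omega\ge4$. This proves the bound on the charge.

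Each $W_k$ is convex and $2\lambda$-Lipschitz. For $z\in\mathbb B^d$, the function $\psi_z(x)=\lambda(\frac12\|x\|^2-\langle z,x\rangle)$ is $\lambda$-strongly convex and $2\lambda$-Lipschitz on $\mathbb X$. Define
$$\phi_k(z)=\min_{\mathbb X}(W_k+\psi_z),\qquad\tilde\phi_k(z)=\min_{H_k}(W_k+\psi_z),\qquad\Gamma_k=\tilde\phi_k-\phi_k.$$
Denote the two minimizers by $\xi_k(z)$ and $\tilde\xi_k(z)$. Lemma 1(c) and the $4\lambda$-Lipschitz property of $W_k+\psi_z$ give, on $\mathbb B^d$,
$$\frac\lambda2\|\xi_k-\tilde\xi_k\|^2\le\Gamma_k\le8\lambda,\qquad\nabla\Gamma_k=\lambda(\xi_k-\tilde\xi_k).\tag{9}$$

**(i) A regret inequality for each $z\in\mathbb B^d$.** Since $\psi_z$ is $2\lambda$-Lipschitz, $\min_{x\in\mathbb X}\{2\lambda\|x-w\|+\psi_z(x)\}=\psi_z(w)$ for $w\in\mathbb X$. Hence (4) and Lemma 1(c) give
$$\phi_{k+1}(z)=\min_{w\in H_k}\{W_k(w)+\psi_z(w)+\langle a_k,w\rangle\}\ge\tilde\phi_k(z)+\langle a_k,\tilde\xi_k(z)\rangle-\frac1{2\lambda}.$$
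By (9),
$$\langle a_k,\xi_k-\tilde\xi_k\rangle\le\frac\lambda4\|\xi_k-\tilde\xi_k\|^2+\frac1\lambda\le\frac{\Gamma_k}2+\frac1\lambda.$$
Combining the two inequalities yields
$$\langle a_k,\xi_k(z)\rangle+\tfrac12\Gamma_k(z)\le\phi_{k+1}(z)-\phi_k(z)+\frac3{2\lambda}.\tag{10}$$

Write $I=\{k_1,\dots,k_2\}$ and set $u_{k_2+1}=u_{k_2}$. From (4),
$$W_{k+1}(u_{k+1})\le W_k(u_k)+\langle a_k,u_k\rangle+2\lambda\|u_{k+1}-u_k\|.$$
We also have $\psi_z(u_{k_2})\le\psi_z(u_{k_1})+2\lambda P$ and $(W_{k_1}+\psi_z)(u_{k_1})\le\phi_{k_1}(z)+8\lambda$. Therefore,
$$\phi_{k_2+1}(z)-\phi_{k_1}(z)\le\sum_{k\in I}\langle a_k,u_k\rangle+4\lambda P+8\lambda.$$
Summing (10) and using (7), we obtain
$$\sum_{k\in I}\langle a_k,\xi_k(z)-u_k\rangle+\frac12\sum_{k\in I}\Gamma_k(z)\le\Lambda:=9\lambda(S_j+P).\tag{11}$$
Each inner product is at least $-2$, so in particular
$$\sum_{k\in I}\Gamma_k(z)\le4N+2\Lambda\qquad\text{for every }z\in\mathbb B^d.\tag{12}$$

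**(ii) The violation is controlled by $\Gamma_k$.** Write $\mu(z)=(e^{-\rho\|z\|}-e^{-\rho})/Z$. Let $\bar\mu$ be the uniform density on $\mathbb B^d$, and let $\theta=z/\|z\|$. Almost everywhere in the ball,
$$-\nabla\mu=\rho\,\theta\,(\mu+\varepsilon\bar\mu),\qquad\varepsilon=e^{-\rho}\operatorname{vol}(\mathbb B^d)/Z.$$
Restricting the integral defining $Z$ to $\|z\|\le\frac12$ gives $Z\ge2^{-d}\operatorname{vol}(\mathbb B^d)(e^{-\rho/2}-e^{-\rho})$. Thus
$$\varepsilon\le\frac{2^d}{e^{d+j+1}-1}\le2^{-j}.$$

The point $\tilde x_k=\int\tilde\xi_k\mu$ belongs to $H_k$, so $c_k(x_k)\le\langle v_k,x_k-\tilde x_k\rangle$. The density $\mu$ is Lipschitz and vanishes on the unit sphere. By (9) and integration by parts,
$$\lambda c_k(x_k)\le\int\langle v_k,\nabla\Gamma_k\rangle\mu=\rho\int\Gamma_k\langle v_k,\theta\rangle(\mu+\varepsilon\bar\mu).$$
The measure $\mu+\varepsilon\bar\mu$ is rotation invariant and has mass at most two. The set $\{\langle v_k,\theta\rangle>\omega\}$ is empty if $\omega=1$. Otherwise, its mass is at most $2/(\rho N)$ by Lemma 1(b). Using $0\le\Gamma_k\le8\lambda$, we get
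$$\lambda\delta_k\le\rho\omega\int\Gamma_k(\mu+\varepsilon\bar\mu)+\frac{16\lambda}N.\tag{13}$$

**(iii) Combining the bounds.** Divide (13) by $2\rho\omega\ge8$ and sum over $I$. Apply (12) to the integral against $\bar\mu$, and use $\varepsilon N\le\lambda S_j$. This gives
$$\lambda\sum_{k\in I}e_k\le\frac12\int\sum_{k\in I}\Gamma_k\,\mu+2\lambda S_j+\Lambda+2\lambda.$$
Now integrate (11) against $\mu$ and add. The left-hand side of (6) is at most $2\Lambda+4\lambda S_j\le24\lambda(S_j+P)$. ∎

Lemma 3 gives the regret bound in Theorem 2. Since $N\ge4$ and $j+1\le N$, we have $\ln(\rho_jN)\le3\ln(dN)$. Hence
$$\rho_j\omega_j\le2(d+1)\omega_j+2j\le C(d_*+j).$$
For each copy, Lemma 2(b),(c) and (2) now give
$$\sum_k[c_k(\bar x_k)]_+\le\sum_j2\rho_j\omega_jE_j\le C\big(d_*(M_1+Q)+M_2\big).$$
Lemma 3 completes the proof. ∎

### D. Proof of Theorem 3

We construct random instances independently of the algorithm's randomness. A lower bound on the average violation then holds for at least one realization.

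Let $h=\lceil\Delta/2\rceil$, and divide the first $hN$ rounds into $N$ *slots* of $h$ rounds. Choose two agents at maximal distance, called the *sources*. Only the sources receive nonzero constraints. If $n=1$, the single agent acts as both sources and receives the maximum of their constraints. All functions not specified below are zero.

In each slot, each source draws a fresh independent random variable, which determines its constraint throughout that slot. If $h\ge2$, every agent is at distance at least $h$ from one of the sources. If $h=1$, decisions precede observations. In both cases:

> $(\ast)$ For every agent there is a source such that, in every slot, the agent's decisions are independent of that source's variable for the slot.

Put $b_j=2^{-j}T/128$. A *phase of level $j$* is a sequence of slots with the following properties.

- **(P1)** All agents have the loss $-\alpha_jx^{(1)}$, where $\alpha_j\in(0,1]$. The origin satisfies all constraints.
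- **(P2)** For some $r_j>0$, every algorithm satisfies $\mathbf E[g_t(x_{i,t})]_+\ge r_j\mathbf E[x_{i,t}^{(1)}]_+$ for every agent and every round of the phase.
- **(P3)** There is a feasible benchmark that is zero outside the phase, has path-length at most $S_j$ for every realization, and has expected total loss at most $-b_j$.

The *weight* of the phase is $A_j=b_jr_j/\alpha_j$.

**Lemma 6.** *Suppose there are phases of levels $0,\dots,J$ that use at most $N$ slots in total. Then every algorithm meeting $R/256$ has $\mathbf E[\operatorname{Net-CCV}]\ge\frac1{32}\sum_jA_j$ on some instance with $Q=0$.*

*Proof.* Call $j$ *selected* if $2^{j/2}A_j\ge2^{j'/2}A_{j'}$ for all $j'<j$. For any level $l$, a maximizer $j$ of $2^{j/2}A_j$ over $j\le l$ is selected, and $A_l\le2^{-(l-j)/2}A_j$. Since $\sum_{k\ge0}2^{-k/2}<4$,
$$\sum_lA_l\le4\sum_{j\text{ selected}}A_j.\tag{14}$$

Present independent phases of the selected levels in decreasing order of $j$. Let $V_l$ be the expected network violation during phase $l$. By (P1) and (P2), the expected network loss during that phase is at least $-(b_l/A_l)V_l$.

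Fix a selected $j$, and replace all functions after phase $j$ by zero. This does not change the law of the decisions up to the end of that phase. Apply the regret guarantee on the truncated instance to the benchmark in (P3), and average over realizations. Since $R_{S_j}\le2^{-j}T$, we obtain
$$b_j-\sum_{\substack{l\ge j\\l\text{ selected}}}\frac{b_l}{A_l}V_l\le\frac{R_{S_j}}{256}\le\frac{b_j}2.$$
For selected $l\ge j$, we have $b_l/b_j=2^{-(l-j)}$ and $A_j/A_l\le2^{(l-j)/2}$. Therefore,
$$\frac{A_j}2\le\sum_{\substack{l\ge j\\l\text{ selected}}}2^{-(l-j)/2}V_l.$$
Summing over selected $j$ gives $\sum_{j\text{ selected}}A_j\le8\sum_lV_l$. Together with (14), this proves the lemma. ∎

Truncation after a phase is similar in spirit to the stop-or-continue argument in [9]. Random signs on fresh coordinates, used in (ii) and (iii) below, are a classical device in convex body chasing [22].

**(i) The term $\Delta M_2$.** This construction uses only the first coordinate. Set
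$$K_j=2^{\lfloor j/2\rfloor},\qquad\nu_j=\Big\lfloor\frac{2^{-j}N}{4S_j}\Big\rfloor,\qquad r_j=1-(2K_j)^{-1/(2\nu_j)},\qquad\alpha_j=1.$$
By (2), $\nu_j\ge2^j$. Phase $j$ consists of $S_j$ groups. Each group consists of $K_j$ segments, and each segment consists of $\nu_j$ slots. The total number of slots is at most $\frac N4\sum_j2^{-j/2}\le N$.

In each slot, each source independently receives the constraint function $x^{(1)}$ with probability $r_j$, and the zero function otherwise. Property (P1) is immediate, and (P2) follows from $(\ast)$.

Call a segment *free* if all its constraint functions are zero. This has probability $(1-r_j)^{2\nu_j}=1/(2K_j)$. A group therefore contains a free segment with probability at least $1-e^{-1/2}>1/3$. Let the benchmark equal $\mathbf e_1/2$ on the first free segment of each group that has one, and zero elsewhere. It is feasible and has path-length at most $S_j$. Since $S_j\nu_j\ge2^{-j}N/8$, its expected loss is at most
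$$-\frac{S_j\nu_jh}6\le-\frac{2^{-j}T}{96}\le-b_j.$$
This proves (P3).

We have $\ln(2K_j)/(2\nu_j)\le1$, and $1-e^{-x}\ge x/2$ on $[0,1]$. Hence
$$r_j\ge\frac{\ln(2K_j)}{4\nu_j}\ge\frac{(j+1)\ln2}{8\nu_j},\qquad A_j=b_jr_j\ge\frac{\ln2}{256}\,\Delta(j+1)S_j.$$
Lemma 6 and (2) give the lower bound $c\Delta M_2$.

**(ii) The term $\Delta\min\{\sqrt d\,M_1,\sqrt{NM_1}\}$.** Let
$$m=\min\Big\{\Big\lfloor\frac{d-1}2\Big\rfloor,\Big\lfloor\frac N{4M_1}\Big\rfloor\Big\}.$$
If $m=0$, the term in question is at most $2\Delta M_1\le2\Delta M_2$, and (i) suffices. Otherwise, $m\ge\frac18\min\{d,N/M_1\}$. Set
$$w_j=S_j+\Big\lceil\frac{2^{-j}N}{8m}\Big\rceil,\qquad\vartheta_j=\frac{S_j}{w_j\sqrt m},\qquad\alpha_j=\frac{8b_j}{hmw_j}.$$
Then $m\vartheta_j^2\le1$. Also, $\alpha_j\le1$, because $mw_j\ge2^{-j}N/8$ and $h\ge\Delta/2$.

Phase $j$ consists of $w_j$ windows of $m$ slots each. Since $J+1\le M_1$, the total number of slots is at most $mM_1+N/4+m(J+1)\le N$. In slot $k\in[m]$ of a window, the two sources receive the constraint functions
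$$\tfrac12\big(\vartheta_jx^{(1)}-\sigma_kx^{(2k)}\big)\qquad\text{and}\qquad\tfrac12\big(\vartheta_jx^{(1)}-\sigma_k'x^{(2k+1)}\big).$$
Here $\sigma_k$ and $\sigma_k'$ are independent uniform signs, drawn afresh in every window. These functions are $1$-Lipschitz and vanish at the origin, so (P1) holds. By $(\ast)$ and Jensen's inequality over the unseen sign, (P2) holds with $r_j=\vartheta_j/2$.

Throughout each window, let the benchmark be
$$\frac18\Big(\mathbf e_1+\vartheta_j\sum_{k=1}^m\big(\sigma_k\mathbf e_{2k}+\sigma_k'\mathbf e_{2k+1}\big)\Big).$$
This point satisfies all constraints of the window and has norm at most $\sqrt3/8$. Including the moves from and back to the origin, the path-length is at most
$$\frac{\sqrt3}4+w_j\,\frac{\vartheta_j\sqrt{2m}}4=\frac{\sqrt3+\sqrt2\,S_j}4\le S_j.$$
The total loss is $-\alpha_jhmw_j/8=-b_j$, so (P3) holds. Finally,
$$A_j=\frac{hmw_j\vartheta_j}{16}=\frac{h\sqrt m\,S_j}{16}.$$
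Lemma 6 gives the lower bound $c\Delta\sqrt m\,M_1$, as required.

**(iii) The term $\Delta\min\{\sqrt d\,q,\sqrt{Nq}\}$.** Suppose $q\ge1$, and let $m=\min\{d,\lfloor N/q\rfloor\}$. One of the two sources satisfies $(\ast)$ for at least half of the agents. Use only this source, zero losses, and $q$ windows of $m$ slots. In slot $k$ of a window, its constraint function is
$$\frac1{2\sqrt m}-\sigma_kx^{(k)},$$
where $\sigma_k$ is a fresh uniform sign.

The point $\frac1{2\sqrt m}\sum_k\sigma_k\mathbf e_k$ is feasible throughout its window and has norm $1/2$. Hence $Q\le q$. For at least half of the agents, the expected violation is at least $1/(2\sqrt m)$ in each of these $hqm$ rounds. The expected network violation is therefore at least $hq\sqrt m/4$, as required.

The largest of the three lower bounds is at least their average. Moreover, $x\mapsto\min\{\sqrt d\,x,\sqrt{Nx}\}$ is subadditive on $[0,\infty)$. This proves (5). ∎

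### E. Proofs of Corollaries 1–3

In each case we choose a profile with a scale factor $L$. For the upper bounds, $L$ only needs to ensure the lower limit in (1). For the lower bounds, we take $L$ large enough that the given algorithm meets $R/256$. A benchmark $y$ is covered by the index $s=\max\{1,\lceil P(y)\rceil\}\le1+P(y)$.

For Corollary 1, take $R_s=L(T^{1-\kappa}+T^\kappa s)$. For Corollary 3(a), take $R_s=L\sqrt T s^a$. In both cases, stop at the last $S$ with $R_S\le T$. Beyond that index, the trivial regret bound $2T$ suffices. We have $S=\Theta(T^{1-\kappa})$ in the first case and $S=\Theta(T^{1/(2a)})$ in the second. In both cases, $1\le\ell_s\le C+\log_2(S/s)$ for large $T$. Since $\sum_{s\le S}(C+\log_2(S/s))^2=\mathcal O(S)$, both $M_1$ and $M_2$ are $\Theta(S)$. Remark 4 gives the stated rates.

For Corollary 2, take $R_s=L\sqrt{T\Delta S}$ for all $s\le S$. Then $M_1=\Theta(S\ln(N/S))$ and $M_2=\Theta(S\ln^2(N/S))$, and Remark 4 applies again.

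For Corollary 3(b), take $R_s=512K\sqrt{T\Delta s}$ for $s\le S=\lfloor N/(512K)^2\rfloor$. This is a regret profile, and the algorithm meets $R/256$. Theorem 3 gives violation at least $c\Delta M_2\ge c\Delta S\ge cT/K^2$, after decreasing $c$. ∎
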